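\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\Mk}{M_n^{(k)}}
\newcommand{\wMk}{\widetilde{M}_n^{(k)}}
\newcommand{\todis}{\overset{d}{\to}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Order statistics of suprema: a short proof]{A short proof of the limit theorems for order statistics of suprema of Gaussian processes with trend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Ji and Peng studied the $k$th largest of $n$ all-time suprema of self-similar Gaussian processes with trend that share a common Gaussian component. They proved that, after normalisation, it converges with all moments to a Normal variable, to minus the logarithm of an Erlang variable, or to an independent sum of the two. We give a short proof that treats the three scenarios and the moments together. The common component is shown to contribute, up to a negligible error, only its value at one deterministic time. This time is found by varying the trend coefficient and using self-similarity. For non-identical trends we obtain the same limits, and determine exactly when the centering of Ji and Peng is valid.

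\section{Introduction}

Consider independent centered self-similar Gaussian processes $X,X_1,X_2,\ldots$ on $[0,\infty)$ with continuous sample paths. The $X_i$ are identically distributed, with index $H\in(0,1)$ and variance $t^{2H}$, while $X$ has index $H_0\in(0,1)$ and variance $t^{2H_0}$. Given $\beta>\max(H,H_0)$ and positive constants $\sigma_0,c_1,c_2,\ldots$, put
\[
Q_i:=\sup_{t\ge0}\bigl(X_i(t)+\sigma_0X(t)-c_it^\beta\bigr),\qquad
\wQ_i:=\sup_{t\ge0}\bigl(X_i(t)-c_it^\beta\bigr).
\]
(A coefficient $\sigma>0$ in front of $X_i$ can be removed by dividing through by it.) Fix an integer $k\ge1$. Let $\Mk$ be the $k$th largest of $Q_1,\ldots,Q_n$, and $\wMk$ the $k$th largest of $\wQ_1,\ldots,\wQ_n$. Our subject is the behaviour of $\Mk$ as $n\to\infty$.

The question arose for fork-join networks, where the $Q_i$ are the lengths of queues fed by one arrival stream. Meijer, Schol, van Jaarsveld, Vlasiou and Zwart \cite{MSJVZ} found a Normal limit for the longest queue when all the processes are Brownian and the trend is linear. Ji and Peng \cite{JP} treated the general model. Their main theorem gives three different limit laws, according to the sign of $\beta-2H+H_0$. They also proved convergence of moments and considered non-identical trends. Finite time horizons are the subject of their sequel \cite{JP2}.

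The proof in \cite{JP} cuts the time axis into three parts and discards the outer two by variance estimates and the Borell--TIS inequality. It uses six lemmas, and argues separately for the Normal scenario and for the other two. The moments require a second and longer series of tail estimates, again split by scenario. In this paper all these results are derived from one expansion. For $c_i\equiv c$ it reads
\begin{equation}\label{eq:exp}
\Mk=\wMk+\sigma_0X(T_n)+o(T_n^{H_0})\qquad\text{in every }L^\lambda,
\end{equation}
with a deterministic time $T_n$. The first term on the right is an order statistic of independent and identically distributed (IID) variables, and the second is an independent Normal variable. The scenario only decides which of the two fluctuates more. The proof of \eqref{eq:exp} consists of three observations.

\begin{itemize}
\item The error in \eqref{eq:exp} is at most the supremum of $\sigma_0\abs{X(t)-X(T_n)}$ over the times $t$ at which some path comes close to $\wMk$.
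\item At any such time, $t^\beta$ lies between two difference quotients with respect to the trend coefficient. By self-similarity, the overall maximum is asymptotically an explicit power of that coefficient. Differentiating this power gives $t\sim T_n$.
\item The process $X$ is continuous and self-similar, so $X(t)-X(T_n)$ is then of smaller order than $T_n^{H_0}$.
\end{itemize}

We quote two facts about Gaussian processes. One is Fernique's integrability theorem \cite{Fer}. The other is the tail asymptotics of the single variable $\wQ_1$, due to H\"usler and Piterbarg \cite{HP}, which defines the normalising constants and is also the starting point of \cite{JP}. No result proved in \cite{JP} is used.

The idea of separating an independent part from the common component at the most likely time underlies both \cite{MSJVZ} and \cite{JP}. Locating a maximiser by perturbing the trend is also a known device. Pimentel \cite[proof of Theorem 3]{Pim} combined it with scaling to compute the second moment of the location of the maximum of Brownian motion minus a parabola. Passing to the limit in difference quotients of convex functions is familiar in statistical mechanics as Griffiths' lemma \cite{Gri}. Our contribution is to show that this device replaces the Gaussian tail estimates in the present problem, and yields \eqref{eq:exp} in all scenarios at once.

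The paper is organised as follows. Section 2 collects the facts we need on a single supremum and on the IID model. Section 3 states the limit theorems, and Section 4 proves them. The Appendix contains the proofs of two elementary statements from Section 2. Numbered results of \cite{JP} are cited from its arXiv version.

\section{Preliminaries}

Throughout, $c>0$ is fixed and $n$ is large. We write $\norm{\cdot}_\lambda$ for the $L^\lambda$ norm, and ``every $L^\lambda$'' refers to all $\lambda\in[1,\infty)$.

\subsection{Suprema of self-similar Gaussian processes with trend}

Set
\[
t_0=\Bigl(\frac{H}{c(\beta-H)}\Bigr)^{1/\beta},\qquad
A=\frac{t_0^H}{1+ct_0^\beta},\qquad
B=H\beta\,t_0^{-H-2},\qquad
\tau=2\Bigl(1-\frac H\beta\Bigr).
\]
As in \cite{JP}, we always assume the local stationarity condition
\begin{equation}\label{eq:ls}
\lim_{s,t\to t_0}\frac{\E{(s^{-H}X_1(s)-t^{-H}X_1(t))^2}}{K^2(\abs{s-t})}=1,
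\end{equation}
where $K$ is positive and regularly varying at $0$ with index $\alpha/2\in(0,1)$. Let $K^{\leftarrow}$ be an asymptotic inverse of $K$ at $0$. With $B_{\alpha/2}$ a standard fractional Brownian motion of Hurst index $\alpha/2$, the Pickands constant is
\[
\mathcal H_\alpha=\lim_{T\to\infty}\frac1T\,\E{\sup_{0\le t\le T}e^{\sqrt2B_{\alpha/2}(t)-t^\alpha}}\in(0,\infty).
\]

\begin{prop}[H\"usler and Piterbarg \cite{HP}]\label{prop:HP}
Under \eqref{eq:ls}, as $u\to\infty$,
\[
\pk{\sup_{t\ge0}\bigl(X_1(t)-ct^\beta\bigr)>u}\sim R(u)\exp\Bigl(-\frac{u^\tau}{2A^2}\Bigr),\qquad
R(u):=\frac{A^{\frac32-\frac2\alpha}\mathcal H_\alpha}{2^{\frac1\alpha}B^{\frac12}}\,
\frac{u^{-\tau}}{K^{\leftarrow}(u^{-\tau/2})}.
\]
\end{prop}

About $R$ we use only that it is positive and regularly varying at infinity. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:mom}
Let $Y$ be a centered continuous self-similar Gaussian process with index $\kappa\in(0,\beta)$. For every $v>0$, the variables
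\[
\sup_{t\ge0}\frac{\abs{Y(t)}}{1+vt^\beta}\qquad\text{and}\qquad\sup_{t\ge0}\bigl(\abs{Y(t)}-vt^\beta\bigr)
\]
belong to every $L^\lambda$.
\end{lem}

In particular $Y(t)=o(t^\beta)$ almost surely as $t\to\infty$. Hence the suprema $Q_i$ and $\wQ_i$ are finite and attained. They are non-negative because all the processes vanish at $0$.

We now let the trend coefficient vary. For $v>0$ put
\[
W_n(v):=\max_{i\le n}\,\sup_{t\ge0}\bigl(X_i(t)-vt^\beta\bigr),\qquad \psi(v):=(c/v)^{H/(\beta-H)}.
\]
The substitution $t=(c/v)^{1/(\beta-H)}s$ and self-similarity give the first of the identities
\begin{equation}\label{eq:scal}
W_n(v)\overset d=\psi(v)\,W_n(c),\qquad \psi(c)=1,\qquad \psi'(c)=-t_0^\beta,
\end{equation}
and the other two are immediate.

\subsection{Limit theorems for order statistics of the IID suprema}

Let $h(y)=(2A^2y)^{1/\tau}$ for $y\ge0$, and let $\rho=R\circ h$. Proposition \ref{prop:HP} says that
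\begin{equation}\label{eq:G}
G(y):=\pk{W_1(c)>h(y)}\sim\rho(y)e^{-y},\qquad y\to\infty.
\end{equation}
For large real $m$ define
\[
a_m:=h'(\log m),\qquad b_m:=h(\log m)+a_m\log\rho(\log m),\qquad \ell_m:=\log m+\log\rho(\log m).
\]
For integer $m$, the constants $a_m$ and $b_m$ are those of \cite{JP}. Since $\rho$ is regularly varying, $\log\rho(y)=O(\log y)$, and $\rho(y')\sim\rho(y)$ whenever $y'\sim y\to\infty$; see \cite[Chapter 1]{BGT}. Thus, as $m\to\infty$, we have $\ell_m\sim\log m$, $b_m\sim h(\log m)\to\infty$ and $a_m/b_m\to0$. Moreover, uniformly for bounded $x$,
\begin{equation}\label{eq:level}
m\,G(\ell_m+x)\to e^{-x},\qquad h(\ell_m+x)=b_m+a_m(x+o(1)).
\end{equation}
The first relation follows from \eqref{eq:G}. The second is Taylor's formula for $h$ at $\log m$, whose remainder is $O(a_m(\log\log m)^2/\log m)$.

Let $\Lambda^{(k)}=-\log E_k$, where $E_k$ is a sum of $k$ independent standard exponential variables. Its distribution function is
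\[
F_k(x)=\exp(-e^{-x})\sum_{l=0}^{k-1}\frac{e^{-lx}}{l!},\qquad x\in\R.
\]

\begin{prop}\label{prop:iid}
If $c_i\equiv c$, then $a_n^{-1}(\wMk-b_n)$ converges in distribution to $\Lambda^{(k)}$ and is bounded in every $L^\lambda$. Consequently $\wMk/b_n\to1$ in every $L^\lambda$.
\end{prop}

This is the IID case of \cite[Proposition 2.4]{JP}. It belongs to classical extreme value theory; see \cite[Chapter 2]{LLR}, and \cite{Pic} for moments of maxima. A short direct proof is given in the Appendix. Taking $k=1$ and using \eqref{eq:scal}, we obtain for each $v>0$
\begin{equation}\label{eq:lln}
W_n(v)/b_n\to\psi(v)\qquad\text{in every }L^\lambda.
\end{equation}

\section{Main results}

We begin with identical trends. Let $\NN$ be a standard Normal variable independent of $\Lambda^{(k)}$, and let $\varphi$ be its density. Write $N_n(x)=\#\{i\le n:Q_i>b_n+a_nx\}$ for the number of exceedances. The first two theorems are Theorems 3.1 and 3.3 of Ji and Peng \cite{JP}.

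\begin{theo}\label{thm:weak}
Let $c_i\equiv c$. The following hold as $n\to\infty$, for every $k\ge1$ and $x\in\R$.
\begin{itemize}
\item[(i).] If $\beta>2H-H_0$, then
\[
\sigma_0^{-1}t_0^{-H_0}b_n^{-H_0/\beta}(\Mk-b_n)\todis\NN.
\]
\item[(ii).] If $\beta<2H-H_0$, then
\[
a_n^{-1}(\Mk-b_n)\todis\Lambda^{(k)},\qquad \pk{N_n(x)<k}\to F_k(x).
\]
\item[(iii).] If $\beta=2H-H_0$, then
\begin{gather*}
a_n^{-1}(\Mk-b_n)\todis\Lambda^{(k)}+\frac{\sigma_0c\beta}{H}\NN,\\
\pk{N_n(x)<k}\to\int_\R F_k\Bigl(x-\frac{\sigma_0c\beta}{H}y\Bigr)\varphi(y)\,dy.
\end{gather*}
\end{itemize}
\end{theo}

\begin{theo}\label{thm:mom}
In each scenario of Theorem \ref{thm:weak} and for every $\lambda>0$, the $\lambda$th absolute moment of the normalised order statistic converges to that of its limit. For integer $\lambda$ the ordinary moments converge as well.
\end{theo}

We turn to non-identical trends. Suppose that $c_1,\ldots,c_n$, which may also depend on $n$, satisfy
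\begin{equation}\label{eq:cc}
c_i\ge c,\qquad m_n:=\#\{i\le n:c_i=c\},\qquad m_n/n\to p\in(0,1].
\end{equation}
Define the effective sample size
\[
\nu_n:=\sum_{i=1}^nn^{1-\theta_i}\in[m_n,n],\qquad\text{where }\theta_i:=(c_i/c)^{2H/\beta}.
\]

\begin{theo}\label{thm:gen}
Assume \eqref{eq:cc}.
\begin{itemize}
\item[(a).] The conclusions of Theorems \ref{thm:weak} and \ref{thm:mom} hold with $a_{\nu_n},b_{\nu_n}$ in place of $a_n,b_n$.
\item[(b).] With $a_{m_n},b_{m_n}$ in place of $a_n,b_n$, they always hold in scenario (i). In scenarios (ii) and (iii) they hold if and only if $\nu_n/m_n\to1$.
\end{itemize}
\end{theo}

\begin{remark}
The condition $\nu_n/m_n\to1$ holds if $p=1$. It also holds if the $c_i$ different from $c$ stay bounded away from $c$, for instance if they come from a fixed finite set, as in \cite{JP2}.

Theorem 3.5 of \cite{JP} asserts (b) without this condition, but the condition cannot be omitted. Take $c_i=c$ for odd $i$ and $c_i=c(1+1/i)^{\beta/(2H)}$ for even $i$. Then $m_n/n\to1/2$, whereas
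\[
n\ge\nu_n\ge\sum_{i=1}^nn^{-1/i}\ge n-\log n\sum_{i=1}^n\frac1i\sim n.
\]
By \eqref{eq:shift} below, centering at $b_{m_n}$ then moves the limits in (ii) and (iii) by $\log2$. The step of \cite{JP} affected is the proof of Proposition 2.4 there, which needs $\mathbb P\{\wQ_i>u\}=o(\mathbb P\{W_1(c)>u\})$ uniformly over the indices with $c_i>c$.
\end{remark}

\section{Further results and proofs}

We first prove the expansion \eqref{eq:exp}, from which the three theorems follow. Put
\[
T_n:=t_0b_n^{1/\beta},\qquad \Delta_n:=\Mk-\wMk-\sigma_0X(T_n).
\]

\begin{prop}\label{prop:key}
Suppose that $c_i\ge c$ for all $i$, and that $\wMk/b_n\to1$ in every $L^\lambda$. Then $b_n^{-H_0/\beta}\Delta_n\to0$ in every $L^\lambda$.
\end{prop}

\begin{proof}
Let $g_n(t)=\sigma_0(X(t)-X(T_n))$, and define
\[
J_n=\Bigl\{t\ge0:\ \max_{i\le n}X_i(t)+\abs{g_n(t)}-ct^\beta\ge\wMk\Bigr\},\qquad w_n=\sup_{t\in J_n}\abs{g_n(t)}.
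\]

\underline{Step 1: $\abs{\Delta_n}\le w_n$.}
By definition, $\wMk+\Delta_n$ is the $k$th largest of the numbers
\[
Q_i':=\sup_{t\ge0}\bigl(X_i(t)+g_n(t)-c_it^\beta\bigr),\qquad i\le n.
\]
At least $k$ indices satisfy $\wQ_i\ge\wMk$. For each of them, a time at which $\wQ_i$ is attained lies in $J_n$, so $Q_i'\ge\wMk-w_n$. Hence $\Delta_n\ge-w_n$.

At least $n-k+1$ indices satisfy $\wQ_i\le\wMk$. For each of them, $X_i(t)+g_n(t)-c_it^\beta$ is at most $\wMk+w_n$ on $J_n$ and less than $\wMk$ off $J_n$, so $Q_i'\le\wMk+w_n$. Hence $\Delta_n\le w_n$.

\medskip
\underline{Step 2: $J_n$ is close to $T_n$.}
For $v>0$ let
\[
V_n(v)=\sup_{t\ge0}\Bigl(\max_{i\le n}X_i(t)+\abs{g_n(t)}-vt^\beta\Bigr).
\]
For $0<\eta<v$,
\[
W_n(v)\le V_n(v)\le W_n(v-\eta)+\sup_{t\ge0}\bigl(\sigma_0\abs{X(t)}-\eta t^\beta\bigr)+\sigma_0\abs{X(T_n)}.
\]
The last two terms have $L^\lambda$ norm $o(b_n)$, by Lemma \ref{lem:mom} and because $H_0<\beta$. Applying \eqref{eq:lln} and letting $\eta\downarrow0$, we get $V_n(v)/b_n\to\psi(v)$ in every $L^\lambda$.

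Every $t\in J_n$ satisfies $\wMk\le V_n(v)+(v-c)t^\beta$. Taking $v=c\pm\delta$ with $0<\delta<c$ gives
\begin{equation}\label{eq:quot}
\frac{\wMk-V_n(c+\delta)}{\delta\,b_n}\ \le\ \frac{t^\beta}{b_n}\ \le\ \frac{V_n(c-\delta)-\wMk}{\delta\,b_n},\qquad t\in J_n.
\end{equation}
As $n\to\infty$, the two bounds converge in every $L^\lambda$ to $(\psi(c)-\psi(c+\delta))/\delta$ and $(\psi(c-\delta)-\psi(c))/\delta$. As $\delta\downarrow0$, both of these tend to $-\psi'(c)=t_0^\beta$. Let $D_{n,\delta}$ be the larger of the distances from $t_0^\beta$ to the two bounds in \eqref{eq:quot}. Then, for every $\lambda\ge1$,
\begin{equation}\label{eq:D}
\sup_{t\in J_n}\Bigl|\frac{t^\beta}{b_n}-t_0^\beta\Bigr|\le D_{n,\delta},\qquad
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\norm{D_{n,\delta}}_\lambda=0.
\end{equation}

\medskip
\underline{Step 3: $g_n$ is small on $J_n$.}
The process $\hat g_n(s)=b_n^{-H_0/\beta}g_n(sb_n^{1/\beta})$, $s\ge0$, has the law of $\sigma_0(X(s)-X(t_0))$, $s\ge0$. For $\varepsilon>0$ put
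\[
d(s)=|s^\beta-t_0^\beta|,\qquad
\omega_{n,\varepsilon}=\sup_{d(s)\le\varepsilon}\abs{\hat g_n(s)},\qquad
L_{n,\varepsilon}=\sup_{d(s)>\varepsilon}\frac{\abs{\hat g_n(s)}}{d(s)}.
\]
The laws of $\omega_{n,\varepsilon}$ and $L_{n,\varepsilon}$ do not depend on $n$. Both variables lie in every $L^\lambda$ by Lemma \ref{lem:mom}, since $1+s^\beta\le1+t_0^\beta+d(s)$. By path continuity and dominated convergence, $\norm{\omega_{n,\varepsilon}}_\lambda\to0$ as $\varepsilon\downarrow0$.

For all $s\ge0$ we have $\abs{\hat g_n(s)}\le\omega_{n,\varepsilon}+L_{n,\varepsilon}d(s)$. So Step 1 and \eqref{eq:D} give $b_n^{-H_0/\beta}\abs{\Delta_n}\le\omega_{n,\varepsilon}+L_{n,\varepsilon}D_{n,\delta}$, and by the Cauchy--Schwarz inequality
\[
b_n^{-H_0/\beta}\norm{\Delta_n}_\lambda\le\norm{\omega_{n,\varepsilon}}_\lambda+\norm{L_{n,\varepsilon}}_{2\lambda}\norm{D_{n,\delta}}_{2\lambda}.
\]
Let $n\to\infty$, then $\delta\downarrow0$, and finally $\varepsilon\downarrow0$.
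\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}\label{s:weak}

Put
\[
e_n=\sigma_0T_n^{H_0}=\sigma_0t_0^{H_0}b_n^{H_0/\beta},\qquad
\Gamma_n=a_n^{-1}(\wMk-b_n),\qquad
\NN_n=T_n^{-H_0}X(T_n),
\]
so that
\begin{equation}\label{eq:dec}
\Mk-b_n=a_n\Gamma_n+e_n\bigl(\NN_n+\Delta_n/e_n\bigr).
\end{equation}
The variable $\NN_n$ is standard Normal and independent of $\Gamma_n$. Propositions \ref{prop:iid} and \ref{prop:key} therefore give
\[
(\Gamma_n,\ \NN_n,\ \Delta_n/e_n)\todis(\Lambda^{(k)},\ \NN,\ 0).
\]
It remains to compare $a_n$ with $e_n$. From $1+ct_0^\beta=2/\tau=c\beta t_0^\beta/H$ we get $2A^2/\tau=Ht_0^{2H-\beta}/(c\beta)$. Since $h'=(2A^2/\tau)h^{1-\tau}$, it follows that
\[
a_n\sim\frac{2A^2}{\tau}\,b_n^{(2H-\beta)/\beta}=\frac{H}{c\beta}\,T_n^{2H-\beta},\qquad
\frac{e_n}{a_n}\sim\frac{\sigma_0c\beta}{H}\,T_n^{\beta-2H+H_0}.
\]
Thus $e_n/a_n$ tends to $\infty$, $0$ and $\sigma_0c\beta/H$ in scenarios (i), (ii) and (iii), respectively. Dividing \eqref{eq:dec} by $e_n$ in (i), and by $a_n$ in (ii) and (iii), gives the three limit laws. The statements on $N_n(x)$ follow because $\{N_n(x)<k\}=\{\Mk\le b_n+a_nx\}$ and the limit laws are continuous. \qed

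\subsection{Proof of Theorem \ref{thm:mom}}\label{s:mom}

In each scenario, \eqref{eq:dec} expresses the normalised order statistic as a linear combination of $\Gamma_n$, $\NN_n$ and $\Delta_n/e_n$ with bounded coefficients. These three sequences are bounded in every $L^\lambda$, by Propositions \ref{prop:iid} and \ref{prop:key}. Hence every positive power of the modulus of the normalised order statistic is uniformly integrable, and the claim follows from Theorem \ref{thm:weak}. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

Let $m=m(n)\in[m_n,n]$. Then $\log(m/n)$ is bounded and $\ell_m=\ell_n+\log(m/n)+o(1)$. Evaluating $h(\ell_m)$ by \eqref{eq:level}, once with $m$ and once with $n$, we obtain the last of the relations
\begin{equation}\label{eq:shift}
a_m\sim a_n,\qquad b_m\sim b_n,\qquad b_m=b_n+a_n\bigl(\log(m/n)+o(1)\bigr).
\end{equation}
The first two hold because $\log m\sim\log n$.

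(a). We show that $\Gamma_n:=a_n^{-1}(\wMk-b_{\nu_n})$ converges in distribution to $\Lambda^{(k)}$ and is bounded in every $L^\lambda$. Proposition \ref{prop:key} then applies, \eqref{eq:dec} holds with $b_{\nu_n}$ on the left, and the arguments of Sections \ref{s:weak} and \ref{s:mom} together with \eqref{eq:shift} prove (a).

The variable $\wMk$ is at most $W_n(c)$, and at least the $k$th largest of the $m_n$ variables $\wQ_i$ with $c_i=c$. So the $L^\lambda$ bounds follow from Proposition \ref{prop:iid} and \eqref{eq:shift}.

For the limit law, note that $\psi(c_i)=\theta_i^{-1/\tau}$, so that \eqref{eq:scal} gives $\mathbb P\{\wQ_i>h(y)\}=G(\theta_iy)$. Fix $x\in\R$ and put $y_n=\ell_{\nu_n}+x\sim\log n$. By \eqref{eq:G},
\[
\frac{G(y_n+sy_n/\log n)}{G(y_n)}\to e^{-s},\qquad s\ge0.
\]
The convergence is uniform in $s\ge0$, because the left side is non-negative and non-increasing in $s$, and the limit is continuous and vanishes at infinity. Taking $s=(\theta_i-1)\log n$, summing over $i$ and using \eqref{eq:level}, we get
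\[
\sum_{i=1}^n\pk{\wQ_i>h(y_n)}=G(y_n)\bigl(\nu_n+o(n)\bigr)\to e^{-x}.
\]
These events are independent, and each has probability at most $G(y_n)\to0$. The Poisson limit theorem gives $\mathbb P\{\wMk\le h(y_n)\}\to F_k(x)$. Since $h(y_n)=b_{\nu_n}+a_n(x+o(1))$ and $F_k$ is continuous, $\Gamma_n\todis\Lambda^{(k)}$.

(b). By \eqref{eq:shift}, passing from $\nu_n$ to $m_n$ multiplies the scales by $1+o(1)$ and adds to $\Gamma_n$ the bounded deterministic term $\log(\nu_n/m_n)+o(1)$. In scenario (i) this term is multiplied by $a_n/e_n\to0$ and has no effect. In scenarios (ii) and (iii) it is added to the normalised order statistic, so the limit law is preserved if and only if it tends to $0$. The $L^\lambda$ bounds are preserved in all cases. \qed

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem:mom}]
Call the two suprema $\Xi$ and $S$, in the order stated. By Fernique's theorem \cite{Fer}, the supremum norm $Y^*=\sup_{0\le t\le1}\abs{Y(t)}$ of a continuous centered Gaussian process lies in every $L^\lambda$. Cover $[0,\infty)$ by $[0,1]$ and the intervals $[2^{j-1},2^j]$, $j\ge1$. By self-similarity,
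\[
\norm{\Xi}_\lambda\le\Bigl(1+\frac1v\sum_{j\ge1}2^{j\kappa-(j-1)\beta}\Bigr)\norm{Y^*}_\lambda<\infty.
\]
For $u>0$, the substitution $t=u^{1/\beta}s$ gives $\pk{S>u}=\mathbb P\{\Xi>u^{1-\kappa/\beta}\}$. As $S\ge0$, it too lies in every $L^\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:iid}]
For $y\ge0$, the number $\xi_y$ of indices $i\le n$ with $\wQ_i>h(y)$ is binomial with parameters $n$ and $G(y)$, and $\{\wMk\le h(y)\}=\{\xi_y<k\}$. By \eqref{eq:level} and the Poisson limit theorem, $\mathbb P\{\wMk\le h(\ell_n+x)\}\to F_k(x)$ for all $x$. The second relation in \eqref{eq:level} and the continuity of $F_k$ now give the convergence in distribution.

For the $L^\lambda$ bounds, define $Z_n\ge-\ell_n$ by $\wMk=h(\ell_n+Z_n)$. The function $G$ is positive and non-increasing, and \eqref{eq:G} shows that $G(y+1)\le G(y)/2$ for large $y$. Hence there is a constant $C$ with
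\[
G(y+x)\le C2^{-x}G(y),\qquad x,y\ge0.
\]
Also, $\pk{\xi_y<k}\le k\,\E{(1+\xi_y)^{-1}}\le k/(nG(y))$, since this expectation equals $(1-(1-G(y))^{n+1})/((n+1)G(y))$. Therefore
\begin{align*}
\pk{Z_n>x}&\le nG(\ell_n+x)\le C2^{-x}\,nG(\ell_n), && x\ge0,\\
\pk{Z_n\le-x}&\le\frac{k}{nG(\ell_n-x)}\le\frac{kC2^{-x}}{nG(\ell_n)}, && 0\le x\le\ell_n.
\end{align*}
As $nG(\ell_n)\to1$, the sequence $Z_n$ is bounded in every $L^\lambda$. Finally, fix an integer $j\ge1/\tau$. Since $|z^{1/\tau}-1|\le|z^j-1|$ for $z\ge0$, we have, once $\ell_n\ge1$,
\[
\bigl|\wMk-h(\ell_n)\bigr|=h(\ell_n)\,\Bigl|\Bigl(1+\frac{Z_n}{\ell_n}\Bigr)^{1/\tau}-1\Bigr|\le\frac{h(\ell_n)}{\ell_n}\,(1+\abs{Z_n})^j.
\]
Here $h(\ell_n)/\ell_n=\tau h'(\ell_n)\sim\tau a_n$, and $h(\ell_n)=b_n+o(a_n)$ by \eqref{eq:level}. So $a_n^{-1}(\wMk-b_n)$ is bounded in every $L^\lambda$. The last claim of the proposition follows from $a_n/b_n\to0$.
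\end{proof}

\end{document}
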